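\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{On minimal models of differential algebras over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kadeishvili \cite{Kad} proved that a differential algebra with free homology has a minimal $A(\infty)$-model, unique up to isomorphism. Here we construct minimal models with no hypothesis on the homology or on the commutative ground ring, and they are still unique up to \emph{isomorphism}. The earlier models over general rings \cite{Sag,MM,Bur} are unique only up to weaker equivalences. The construction extends to modules, operads and sheaves, and gives a complete invariant of nilpotent integral homotopy types of finite type.

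Throughout, $\Lambda$ is a commutative ring with unit. Complexes are $\ZZ$-graded and may be unbounded, differentials have degree $-1$, $s$ is the suspension, and the Koszul sign rule is in force. As in \cite{Kad}, no unit conditions are imposed on $A(\infty)$-algebras or their morphisms, and we treat differential algebras in the same way.

\medskip
{\bf The category $A(\infty)$ and minimal algebras.}
For a complex $V$ put $T_nV=(sV)^{\otimes n}$, and let $TV=\bigoplus_{n\geq1}T_nV$ be the tensor coalgebra. A coalgebra map $f:TV\to TW$ is freely determined by its components $f_n:T_nV\to sW$, and so is a coderivation along $f$. We call $n$ the \emph{weight}. An \emph{$A(\infty)$-algebra}, or simply an \emph{algebra}, is a complex $A$ with a coderivation $b$ of $TA$ of degree $-1$ such that $b^2=0$ and $b_1$ is the differential of $sA$. A \emph{morphism} is a coalgebra map $f$ commuting with $b$, and we regard $f_1$ as a map of the underlying complexes. The morphism is \emph{strict} if $f_n=0$ for $n>1$, and is a \emph{quasi-isomorphism} if $f_1$ is one. The weight filtration shows that $f$ is invertible if $f_1$ is. The product $A\times A'$ is the direct sum with componentwise operations.

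Two algebras are \emph{weakly equivalent} if a chain of quasi-isomorphisms joins them. We write $\Ho$ for the localization of $A(\infty)$ at the quasi-isomorphisms. Let $I$ be the differential algebra of normalized cochains of the $1$-simplex. For any algebra $N$ there are strict morphisms $N\to N\otimes I\to N\times N$, of which the first is a quasi-isomorphism. A morphism $A\to N\otimes I$ is a \emph{homotopy} between its two projections to $N$. Let $[A,N]$ be the set of morphisms modulo the equivalence relation generated by homotopies. Homotopic morphisms become equal in $\Ho$.

A complex is \emph{semi-free} if it is the union of subcomplexes $0=F^0\subset F^1\subset\cdots$ whose successive quotients are free with zero differential. Every complex $V$ has a semi-free resolution $F\to V$, unique up to homotopy equivalence. A complex $V$ is \emph{semi-flat} if its terms are flat and $V\otimes-$ preserves acyclicity. Examples are semi-free complexes, bounded below complexes of flat modules and, for $\Lambda=\ZZ$, all torsion-free complexes. Semi-flat complexes are closed under tensor products, extensions, cones and direct limits, and a tensor product of quasi-isomorphisms between them is a quasi-isomorphism. The acyclic semi-flat complexes are exactly the acyclic complexes with flat modules of cycles \cite{CH}.

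A module $G$ is \emph{cotorsion} if $\Ext^1(F,G)=0$ for all flat $F$; the higher $\Ext$ groups then vanish too. A complex $Y$ is \emph{semi-cotorsion} if its terms are cotorsion and $\Hom(Z,Y)$ is acyclic for every acyclic semi-flat $Z$. Passing to cones, we see that $\Hom(-,Y)$ then preserves quasi-isomorphisms between semi-flat complexes. We use the following theorem of Gillespie \cite{Gil1}, valid over every associative ring.
\begin{itemize}
\item[(G)] For each complex $X$ there is an exact sequence $0\to X\to Y\to Z\to0$ with $Y$ semi-cotorsion and $Z$ acyclic and semi-flat.
\end{itemize}

We call a complex \emph{rigid} if each of its quasi-isomorphisms to itself is an isomorphism, and \emph{minimal} if it is semi-flat, semi-cotorsion and rigid. These adjectives apply to an algebra through its underlying complex. Over a field, minimality means $b_1=0$.

A chain map $V\to V'$ is an \emph{$N$-equivalence} if
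$$
\Hom(T_nV',N)\to\Hom(T_nV,N)
$$
is a quasi-isomorphism for every $n\geq1$. Chain homotopy equivalences are $N$-equivalences, and the two-out-of-three rule holds. We say that $V$ is \emph{adapted} to $N$ if its semi-free resolution is an $N$-equivalence. The definitions give the following facts.
\begin{itemize}
\item[(A1)] A quasi-isomorphism between complexes adapted to $N$ is an $N$-equivalence.
\item[(A2)] Being adapted to $N$ is invariant under homotopy equivalence. Semi-free complexes, and graded projective modules with zero differential, are adapted to every $N$.
\item[(A3)] A semi-flat complex is adapted to every semi-cotorsion complex.
\end{itemize}
A \emph{carrier} is a rigid complex adapted to itself. Thus minimal complexes are carriers, and so are graded projective modules with zero differential.

\begin{theorem}\label{T1}
Let $C$ be any differential algebra or $A(\infty)$-algebra over any commutative ring $\Lambda$.
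\begin{itemize}
\item[(a)] $C$ is weakly equivalent to a minimal algebra $M$. If $C$ is semi-flat, there is a quasi-isomorphism $C\to M$.
\item[(b)] Every quasi-isomorphism of minimal algebras is an isomorphism, and weakly equivalent minimal algebras are isomorphic. So the isomorphism class of $M$ is a complete invariant of the weak equivalence class of $C$.
\item[(c)] For $A$ semi-flat and $M$ minimal, $[A,M]\to\Ho(A,M)$ is bijective. Minimal algebras and homotopy classes of morphisms form a category equivalent to the localization of the category of differential algebras at the quasi-isomorphisms.
\item[(d)] Every carrier $V$ quasi-isomorphic to the complex $C$ has an $A(\infty)$-structure weakly equivalent to $C$, unique up to isomorphism. If $H(C)$ is projective, one can take $V=H(C)$, and there is then a morphism $H(C)\to C$ inducing the identity in homology.
\end{itemize}
\end{theorem}

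We call $M$ the \emph{minimal model} of $C$. The last sentence of (d) is Theorem 1 of \cite{Kad}. The proof rests on five lemmas. The first adapts the transfinite argument by which Enochs \cite{En1} obtains covers from precovers.

\begin{lemma}\label{L1}
Every semi-flat complex $X$ has a quasi-isomorphism to a minimal complex.
\end{lemma}

\Proof Consider the category whose objects are the semi-flat complexes joined to $X$ by a chain of quasi-isomorphisms of semi-flat complexes, and whose \emph{arrows} are the quasi-isomorphisms. The direct limit of a non-empty well-ordered system of arrows is an object, and the canonical maps to it are arrows.

By (G) there is an arrow $X\to Y$ with $Y$ semi-cotorsion. Given arrows $u:W\to W'$ and $w:W\to Y$, there is a chain map $w':W'\to Y$ with $w'u$ homotopic to $w$, because $\Hom(u,Y)$ is a quasi-isomorphism. This $w'$ is an arrow. Moving along a chain, we find that every object has an arrow to $Y$.

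For each object $W$ there is an arrow $u:W\to W'$ such that
\begin{equation}\label{ker}
\ker(vu)=\ker u\quad\text{for every arrow $v$ with source $W'$.}
\end{equation}
Otherwise the kernel of any arrow out of $W$ could be enlarged by composing with another arrow. Taking direct limits at limit ordinals, we would get strictly increasing chains of subcomplexes of $W$ of every ordinal length, which is impossible.

Choose arrows $Y=W^0\to W^1\to\cdots$, each satisfying (\ref{ker}), and let $M$ be their direct limit. Every object has an arrow to $M$, through $Y$. Every arrow $v$ with source $M$ is injective: by (\ref{ker}), the composite of $W^i\to M$ with $v$ has the same kernel as $W^i\to W^{i+1}$, and this kernel maps to zero in $M$.

Suppose that an arrow $e:M\to M$ is not surjective. For an ordinal $\kappa$ construct a system of arrows $(M^\alpha)_{\alpha\leq\kappa}$ with all $M^\alpha=M$ as follows. The map $M^\alpha\to M^{\alpha+1}$ is $e$. At a limit ordinal $\lambda$, choose an arrow $\varinjlim_{\alpha<\lambda}M^\alpha\to M=M^\lambda$. All transition maps are arrows with source $M$, hence injective. So the images of the $M^\alpha$ in $M^\kappa=M$ increase strictly, which is impossible for large $\kappa$. Therefore $M$ is rigid.

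In particular a composite of arrows $M\to Y\to M$ is invertible. So $M$ is a direct summand of $Y$, and is semi-cotorsion. \eop

The next two proofs use the following rule. Let $e$ be a coderivation along a coalgebra map, with $e_k=0$ for $k<n$. Then $e$ vanishes in weights below $n$ and equals $e_n$ in weight $n$. Hence, if $b$ is a coderivation extending the differential and $f$ is a coalgebra map,
\begin{equation}\label{rule}
(be)_n=b_1e_n,\quad (eb)_n=e_nd,\quad (fe)_n=f_1e_n,\quad (ef)_n=e_n\,T_nf_1,
\end{equation}
where $d$ is the differential of $T_n$. We write $\partial$ for the differential of a $\Hom$ complex. Lemma \ref{L2} is Petersen's form \cite[Theorem 3]{Pet} of the induction in \cite{Kad}. We include its proof because we shall use it in other categories.

\begin{lemma}\label{L2}
Let $A$ be an algebra, $V$ a complex and $f_1:A\to V$ a $V$-equivalence. Then $V$ has an $A(\infty)$-structure for which $f_1$ extends to a morphism.
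\end{lemma}

\Proof Let $n\geq2$. Suppose that a coderivation $b'$ of $TV$ and a coalgebra map $f$ have the prescribed components of weight $1$, and that the coderivations $b'b'$ and $e=b'f-fb$ have zero components in weights below $n$. For $n=2$ this holds because $f_1$ is a chain map. Put $\sigma=(b'b')_n$, and let $f^*$ denote composition with $T_nf_1$. Applying (\ref{rule}) to $b'(b'b')=(b'b')b'$ and to $b'e+eb=b'b'f$, we get
$$
\partial\sigma=0,\qquad \partial e_n=f^*\sigma .
$$
Adding $\beta$ to $b'_n$ and $\psi$ to $f_n$ changes nothing in lower weights, and replaces $\sigma$ and $e_n$ by $\sigma+\partial\beta$ and $e_n+f^*\beta+\partial\psi$.

Since $f^*$ is injective in homology, $\sigma+\partial\beta'=0$ for some $\beta'$. Then $e_n+f^*\beta'$ is a cycle. Since $f^*$ is surjective in homology, $e_n+f^*(\beta'+\beta'')+\partial\psi=0$ for some cycle $\beta''$ and some $\psi$. Taking $\beta=\beta'+\beta''$ completes the inductive step. \eop

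\begin{lemma}\label{L3}
Let $p:N\to N'$ be a strict morphism, split surjective in each degree, with kernel $L$. Let $j:A\to A'$ be a morphism such that $j_1$ is an $L$-equivalence, split injective in each degree. Given morphisms $g:A\to N$ and $h:A'\to N'$ with $pg=hj$, there is a morphism $k:A'\to N$ with $kj=g$ and $pk=h$.
\end{lemma}

\Proof The map $j^*:\Hom(T_nA',sL)\to\Hom(T_nA,sL)$ is a surjective quasi-isomorphism, so its kernel is acyclic. Let $n\geq1$, and suppose that the $k_i$ with $i<n$ have been chosen so that $kj=g$, $pk=h$ and $bk=kb$ in weights below $n$. In weight $n$ the first two equations read
\begin{equation}\label{two}
k_n\,T_nj_1=\gamma,\qquad p_1k_n=h_n,
\end{equation}
where $\gamma=g_n-\sum_{i<n}k_ij_{i,n}$ and $j_{i,n}$ is the part $T_nA\to T_iA'$ of $j$. From $pg=hj$ we get $p_1\gamma=h_n\,T_nj_1$. If $\rho$ is a graded retraction of $T_nj_1$ and $\tau$ a graded section of $p_1$, then $k_n=\gamma\rho+\tau(h_n-p_1\gamma\rho)$ solves (\ref{two}).

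With this choice put $e=bk-kb$. We have $be+eb=0$, while $ej$ and $pe$ vanish in weights up to $n$ because $g$ and $h$ are morphisms. By (\ref{rule}), $e_n$ is a cycle in $\ker j^*$. So $e_n+\partial\psi=0$ for some $\psi\in\ker j^*$, and $k_n+\psi$ satisfies all three equations. \eop

\begin{lemma}\label{L4}
Let $N$ be an algebra and $f:A\to A'$ a morphism such that $f_1$ is an $N$-equivalence.
\begin{itemize}
\item[(i)] For each morphism $g:A\to N$ there is a morphism $k:A'\to N$ with $k_1f_1$ chain homotopic to $g_1$.
\item[(ii)] The map $f^*:[A',N]\to[A,N]$ is bijective.
\end{itemize}
\end{lemma}

\Proof Suppose first that $f_1$ is split injective in each degree. By Lemma \ref{L3} with $N'=0$, every morphism $A\to N$ extends along $f$. If $kf$ and $k'f$ are joined by a chain of homotopies, extend the intermediate morphisms. Then extend each homotopy by applying Lemma \ref{L3} to $N\otimes I\to N\times N$, whose kernel is a shift of $N$. This proves both assertions in this case.

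In general let $i:A\to\Gamma$ be the inclusion of the complex $A$ in the cone of its identity, and let $c$ be a contraction of $s\Gamma$. Make $\Gamma$ an algebra with $b_n=0$ for $n>1$. A morphism $A\to\Gamma$ is then just a chain map $(TA,b)\to s\Gamma$. Let $t:TA\to s\Gamma$ be $ci$ in weight $1$ and zero in the other weights. The chain map $b_1t+tb$ defines a morphism $\tilde\imath$ with $\tilde\imath_1=i$.

Put $j=(f,\tilde\imath):A\to A'\times\Gamma$, and let $\iota:A'\to A'\times\Gamma$ and $\pi:A'\times\Gamma\to A'$ be the inclusion and the projection. Then $\pi j=f$, $\pi\iota=\id$, and $\iota_1\pi_1$ is homotopic to the identity. So the first case applies to both $j$ and $\iota$. For (i), write $g=k'j$ and take $k=k'\iota$. For (ii), $j^*$ and $\iota^*$ are bijective, hence so are $\pi^*$ and $f^*=j^*\pi^*$. \eop

We recall two standard constructions. The cobar construction $UA=\Omega(TA,b)$ is a differential algebra depending functorially on $A\in A(\infty)$. The universal twisting cochain gives a natural morphism $\eta:A\to UA$, with $\eta_1$ the inclusion of $A$. Filter $UA$ by the total number $n$ of factors from $A$. The first step is $A$. For $n\geq2$ the $n$-th quotient is, up to shift, $A^{\otimes n}\otimes(\Lambda\stackrel{1}{\to}\Lambda)^{\otimes(n-1)}$, since each of the $n-1$ gaps between the factors is either cut or not. A degreewise split extension with contractible quotient splits. So $\eta_1$ is the inclusion of a direct summand with contractible complement. For a differential algebra $C$, the counit $UC\to C$ is a natural map of differential algebras, left inverse to $\eta$. It follows that $\Ho$ is equivalent to the localization of the category of differential algebras.

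Next, a differential algebra $C$ has a functorial surjective quasi-isomorphism $q:QC\to C$ from a differential algebra that is semi-free as a complex. To build it, start from $0$ and repeat the following step countably often. For each homogeneous pair $(z,c)$, where $z$ is a cycle already constructed, $c\in C$ and $qz=dc$, adjoin a free generator $x$ with $dx=z$ and $qx=c$. Give $x$ a positive height exceeding those of the words in $z$, the height of a word being the sum of the heights of its letters. Then $d$ lowers height, so the complex is semi-free. With $R=QU$ we obtain natural quasi-isomorphisms
$$
A\stackrel{\eta}{\longrightarrow}UA\stackrel{q}{\longleftarrow}RA .
$$

\begin{lemma}\label{L5}
If $A$ and $N$ are algebras and $A$ is adapted to $N$, then $[A,N]\to\Ho(A,N)$ is bijective.
\end{lemma}

\Proof By (A1), (A2) and Lemma \ref{L4}, the contravariant functor $\Phi(X)=[RX,N]$ inverts quasi-isomorphisms, so it is defined on $\Ho$. The formula $\theta[g]=gq^{-1}\eta$ gives a natural map $\theta:\Phi(X)\to\Ho(X,N)$. The complexes $A$, $UA$ and $RA$ are adapted to $N$, so Lemma \ref{L4} gives a bijection
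$$
\lambda=q^*(\eta^*)^{-1}:[A,N]\to\Phi(A).
$$
The map in the statement is $\theta\lambda$.

By Lemma \ref{L3} there is a morphism $r:UN\to N$ with $r\eta=\id$. The element $u=[rq]\in\Phi(N)$ satisfies $\theta u=\id$. Hence $\theta(\Phi(\alpha)u)=\alpha$ for every $\alpha\in\Ho(A,N)$, and $\theta\lambda$ is surjective. For a morphism $g:A\to N$ we have $r(Ug)\eta=r\eta g=g$, whence
$$
\lambda[g]=[r(Ug)q]=[rq(Rg)]=\Phi(g)u .
$$
The right side depends only on the image of $g$ in $\Ho$, which proves injectivity. \eop

\noindent{\bf Proof of Theorem \ref{T1}.} We begin with (d). Since $RC$ is semi-free, there is a quasi-isomorphism of complexes $RC\to V$. It is a $V$-equivalence because $V$ is adapted to itself, and Lemma \ref{L2} gives the structure. Two such structures on $V$ are isomorphic in $\Ho$. By Lemma \ref{L5} the isomorphism is represented by a morphism $g$. Homology is a functor on $\Ho$, so $g_1:V\to V$ is a quasi-isomorphism. By rigidity $g_1$, and hence $g$, is invertible.

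If $V=H(C)$ is projective, choose $RC\to V$ to induce the given identification of $H(RC)$ with $H(C)$. The resulting isomorphism $H(C)\to C$ in $\Ho$ induces the identity in homology. It is represented by a morphism, by (A2) and Lemma \ref{L5}.

Lemma \ref{L1}, applied to $RC$, gives a minimal complex quasi-isomorphic to $C$. It is a carrier, so (d) yields the first assertion of (a). The first assertion of (c) follows from (A3) and Lemma \ref{L5}. Together these imply the remaining assertions of (a) and (c).

Finally, by (c), an isomorphism in $\Ho$ between minimal algebras and its inverse are represented by morphisms $g$ and $g'$. Both $g_1g'_1$ and $g'_1g_1$ are invertible by rigidity, so $g$ is an isomorphism. This applies to any representative $g$, and proves (b). \eop

Cotorsion modules are forced on us, in the following sense.

\begin{corollary}\label{C1}
Up to isomorphism, $M$ is the only semi-flat algebra weakly equivalent to $C$ that receives a quasi-isomorphism from every such algebra and has no non-invertible quasi-isomorphism to itself.
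\end{corollary}

\Proof By Theorem \ref{T1}, $M$ has both properties. If $M'$ has them too, there are quasi-isomorphisms $M\to M'$ and $M'\to M$, and both composites are invertible. \eop

Free complexes cannot play this part, even over $\ZZ$. A rigid complex whose homology is $\QQ$ consists of $\QQ$-vector spaces, since multiplication by each non-zero integer is a quasi-isomorphism. Nor does it help to assume finite type and take free complexes of the least possible rank. Let $C_a$ have a basis $x,t,u$ in degrees $2,4,5$, with $du=5t$, $x^2=at$, and all other products and differentials zero. The map $x\mapsto x$, $t\mapsto2t$, $u\mapsto2u$ is a quasi-isomorphism $C_1\to C_2$. But an $A(\infty)$-isomorphism would have $f_1x=\pm x$ and $f_1t=\pm t$, and multiplicativity in homology would give $\pm1\equiv2\pmod 5$.

There are also cases beyond projectivity in which the structure lives on the homology itself.

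\begin{corollary}\label{C2}
Suppose that $H=H(C)$ is flat and that $\Ext^i((H^{\otimes n})_j,H_k)=0$ for all $i,n\geq1$ and all $j,k$. Then $H$, with zero differential, has an $A(\infty)$-structure weakly equivalent to $C$, unique up to isomorphism. This applies in particular when all $H_k$ are flat and cotorsion.
\end{corollary}

\Proof If $F\to H$ is a semi-free resolution, then by flatness so is $F^{\otimes n}\to H^{\otimes n}$. The hypothesis on $\Ext$ therefore makes $H$ a carrier. It remains to show that $C\cong H$ in the derived category.

Fix $k$. The truncation $W=\tau_{<k}C$ is the union of the subcomplexes $\tau_{\geq l}W$, each a finite extension of complexes $H_j[j]$ with $j<k$. These have no non-zero derived morphisms to $H_k[k]$ or $H_k[k+1]$. By the Milnor sequence there is no non-zero morphism $W\to H_k[k+1]$, so the triangle $H_k[k]\to\tau_{\leq k}C\to W$ splits. The resulting morphisms $C\to H_k[k]$ define an isomorphism $C\to\prod_kH_k[k]=H$. \eop

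For noetherian $\Lambda$ the model can be described more closely. By \cite{En2}, a flat cotorsion module $G$ is a product, over the primes $\mathfrak p$, of $\mathfrak p$-adic completions of free $\Lambda_{\mathfrak p}$-modules. The rank at $\mathfrak p$ is the dimension of $k(\mathfrak p)\otimes\Hom(\Lambda_{\mathfrak p},G)$ over the residue field $k(\mathfrak p)$. For maximal $\mathfrak p$ this space is $G/\mathfrak pG$. By \cite[Theorem 3.5]{Tho}, all homotopy self-equivalences of a complex $Y$ of such modules are invertible if and only if every $k(\mathfrak p)\otimes\Hom(\Lambda_{\mathfrak p},Y)$ has zero differential.

\begin{corollary}\label{C3}
Let $\Lambda$ be noetherian and $C$ semi-flat. For every maximal ideal $\mathfrak m$, the algebra $M/\mathfrak mM$ has zero differential and is Kadeishvili's homology $A(\infty)$-algebra of $C/\mathfrak mC$. If $\Lambda=\ZZ$, then
$$
M_n\cong\Hom(\QQ,H_n(C))\oplus\Ext^1(\QQ,H_{n+1}(C))\oplus\prod_p\big(\ZZ^{(\beta_n(p))}\big)^{\wedge}_p,
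$$
where $\beta_n(p)=\dim H_n(C/pC)$.
\end{corollary}

\Proof A quasi-isomorphism $C\to M$ remains one modulo $\mathfrak m$, and the differential of $M/\mathfrak mM$ vanishes by the criterion just quoted. For $\Lambda=\ZZ$ the complex $\Hom(\QQ,M)$ also has zero differential. It computes $\mathrm{R}\Hom(\QQ,C)$ because $M$ is semi-cotorsion. This determines the ranks at all primes, including $0$. \eop

Thus one algebra over $\Lambda$ lifts the classical models at all closed points at once. Over $\ZZ$, the minimal complex of $\ZZ/p$ is $\ZZ_p\stackrel{p}{\to}\ZZ_p$, and that of $\ZZ$ is $\hat\ZZ\to\hat\ZZ/\ZZ$ in degrees $0$ and $-1$. In particular $M$ need not be finitely generated, and for free homology it differs from the carrier $H(C)$ of Theorem \ref{T1}(d). Property (c) requires this: the non-zero elements of $\Ext^1(\QQ,\ZZ)$ are not represented by chain maps $\QQ[-1]\to\ZZ$.

Recall that $\tilde B(A)=\Lambda\oplus TA$, with the differential $b$. Filtering it by weight gives the next statement.

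\begin{corollary}\label{C4}
If $C$ is semi-flat, a quasi-isomorphism $C\to M$ induces a quasi-isomorphism of differential coalgebras $\tilde B(C)\to\tilde B(M)$.
\end{corollary}

{\bf The category $M(\infty)$ and minimal modules.}
The objects of the category $M(\infty)$ of \cite{Kad} are pairs $(A,P)$, where $A$ is an algebra and $P$ is an $A(\infty)$-module over it. This means that $\tilde B(A)\otimes P$ is a differential comodule over $\tilde B(A)$. A morphism consists of a morphism of algebras and a compatible map of these comodules. A pair is semi-flat or minimal if both of its complexes are, and quasi-isomorphisms are also defined componentwise. Homotopies are defined by means of $(A\otimes I,P\otimes I)$.

\begin{theorem}\label{T2}
Every pair $(C,D)$ is weakly equivalent to a minimal pair $(M,P)$, unique up to isomorphism in $M(\infty)$, and $M$ is the minimal model of $C$. If $(C,D)$ is semi-flat, there is a quasi-isomorphism $(C,D)\to(M,P)$. Parts (b) and (c) of Theorem \ref{T1} hold for pairs.
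\end{theorem}

\Proof On pairs of complexes consider the associative product
$$
(V,W)\otimes(V',W')=(V\otimes V',\,V\otimes W'),
$$
and let the $\Hom$ complex of two pairs be the product of the two $\Hom$ complexes. The $n$-th power of $(V,W)$ is $(V^{\otimes n},V^{\otimes(n-1)}\otimes W)$. So the $A(\infty)$-algebras for this product form the category $M(\infty)$, and the associative ones are differential algebras with a differential module.

Facts (A1)--(A3) and Lemma \ref{L1} hold componentwise. The proofs of Lemmas \ref{L2}--\ref{L4} and the construction of $U$ use neither a unit nor a symmetry for the tensor product, so they apply unchanged. In constructing $Q$ one adjoins generators to both components. The proofs of Lemma \ref{L5} and Theorem \ref{T1} then apply as well. \eop

{\bf Twisted tensor products.}
Let $K$ be a non-negatively graded differential coalgebra with $K_0=\Lambda$. A $\sim$-twisting cochain $\phi:K\to A$ in the sense of \cite{Kad} corresponds to a map of differential coalgebras $K\to\tilde B(A)$. For a pair $(A,P)$, the twisted tensor product $K\otimes_\phi P$ is the cotensor product of $K$ and $\tilde B(A)\otimes P$ over $\tilde B(A)$. Its underlying graded comodule is $K\otimes P$, and for differential algebras and modules it is Brown's product \cite{Bro}.

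\begin{theorem}\label{T3}
Suppose that the $K_i$ are free. Let $C$ be any differential algebra, $D$ any differential module over it, and $(M,P)$ the minimal model of $(C,D)$. For each twisting cochain $\phi:K\to C$ there is a $\sim$-twisting cochain $\phi^*:K\to M$ such that $K\otimes_\phi D$ and $K\otimes_{\phi^*}P$ are joined by quasi-isomorphisms of differential $K$-comodules.
\end{theorem}

\Proof Put $(C',D')=Q(C,D)$. The cochain $\phi$ is an algebra map to $C$ from the cobar construction of $K_{>0}$. This algebra is free on a basis of $K_{>0}$, and the differential of a generator involves only generators of lower degree. By induction on degree, the map lifts along the surjective quasi-isomorphism $C'\to C$, giving a twisting cochain $\phi'$.

Take a quasi-isomorphism $(f,g):(C',D')\to(M,P)$ from Theorem \ref{T2}, and let $\phi^*$ correspond to $K\to\tilde B(C')\to\tilde B(M)$. Functoriality of the cotensor product gives comodule maps
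$$
K\otimes_\phi D\longleftarrow K\otimes_{\phi'}D'\longrightarrow K\otimes_{\phi^*}P .
$$
They preserve the filtration by the degree in $K$, which is exhaustive and bounded below. On the $i$-th quotients they are $K_i\otimes q$ and $K_i\otimes g_1$, which are quasi-isomorphisms. \eop

{\bf Operads and sheaves.}
Let $\mathcal O$ be a sheaf of commutative $\Lambda$-algebras on a topological space, which may be a point. Let $\mathcal C$ be a differential cooperad with $\mathcal C(0)=0$ and $\mathcal C(1)=\Lambda$, such that each $\mathcal C(n)$ is a bounded below complex of free $\Lambda[\Sigma_n]$-modules. For a complex $V$ of $\mathcal O$-modules we now put
$$
T_nV=\mathcal C(n)\otimes_{\Lambda[\Sigma_n]}V^{\otimes n},
$$
the tensor power being taken over $\mathcal O$. An \emph{algebra of type $\mathcal C$} is such a complex $V$ with a differential on $TV$ that extends the one on $V$ and makes $TV$ a differential $\mathcal C$-coalgebra. Morphisms are maps of differential $\mathcal C$-coalgebras; see \cite{Fr2}. This covers sheaves of $A(\infty)$-algebras. Taking for $\mathcal C$ the bar construction of a suitable operad, it covers $E_n$- and $E_\infty$-algebras in any characteristic. Semi-flat, semi-cotorsion and minimal complexes are defined as before, using global homomorphisms.

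\begin{theorem}\label{T4}
Every semi-flat algebra of type $\mathcal C$ has a quasi-isomorphism to a minimal one. Two semi-flat algebras are joined by a chain of quasi-isomorphisms of semi-flat algebras if and only if their minimal models are isomorphic.
\end{theorem}

\Proof Statement (G) holds for $\mathcal O$-modules by \cite{Gil2}, and semi-flatness is checked on stalks. Direct limits of sheaves are exact, and the subcomplexes of a complex form a set. So the proof of Lemma \ref{L1} applies.

The filtration of $\mathcal C(n)$ by degree induces a degreewise split filtration of $T_nV$ whose quotients are sums of shifts of $V^{\otimes n}$. Hence $T_n$ preserves semi-flat complexes and quasi-isomorphisms between them. Such a quasi-isomorphism is therefore an $N$-equivalence for every semi-cotorsion $N$. The functor $T_n$ also preserves degreewise split injections.

A structure $b$ is the sum of the differential induced by $\mathcal C$ and a coderivation, which is freely determined by its components. The maps $b'b'$ and $b'f-fb$ are still coderivations, and (\ref{rule}) holds because $\mathcal C(0)=0$ and $\mathcal C(1)=\Lambda$. Nothing more was used in Lemmas \ref{L2}, \ref{L3} and \ref{L4}(i), so they remain valid.

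Existence now follows from Lemmas \ref{L1} and \ref{L2}. Suppose that minimal algebras $M$ and $M'$ are joined by a chain as in the statement. Start from $\id_M$, and at each step either compose or apply Lemma \ref{L4}(i). This gives a quasi-isomorphism to $M$ from every member of the chain, and so from $M'$. By symmetry there is one from $M$ to $M'$. Both composites are invertible by rigidity, so $M\cong M'$. The converse is clear. \eop

We turn to three applications in topology. Let $G$ be a connected topological group. The augmentation ideal of $C_*(G;\Lambda)$ is semi-flat, and its bar construction computes the homology of the classifying space $B_G$. Corollary \ref{C4} gives the following.

\begin{proposition}\label{P1}
If $M$ is the minimal model of this ideal, then $H(\tilde B(M))\cong H_*(B_G;\Lambda)$.
\end{proposition}

Let $E\to B$ be the bundle with fiber $F$ associated with a principal $G$-bundle over a path-connected paracompact base. Let $C_*(B)$ denote the normalized chains with all vertices at the base point. By \cite{Bro}, there is a twisting cochain $\phi:C_*(B)\to C_*(G)$ such that $C_*(B)\otimes_\phi C_*(F)$ computes the homology of $E$. We apply Theorem \ref{T3} to it.

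\begin{proposition}\label{P2}
If $(M,P)$ is the minimal model of $(C_*(G;\Lambda),C_*(F;\Lambda))$, then $H(C_*(B)\otimes_{\phi^*}P)\cong H_*(E;\Lambda)$.
\end{proposition}

The corresponding statements in \cite{Kad} assume that $H_*(G)$ and $H_*(F)$ are free.

For the last application let $\Lambda=\ZZ$, let $\mathcal E$ be the Barratt--Eccles chain operad without its term of arity $0$, and let $\mathcal C$ be its bar construction. The reduced normalized cochains $\bar C^*(X)$ of a pointed space form an $\mathcal E$-algebra \cite{BF}, and hence an algebra of type $\mathcal C$. They are torsion-free, so Theorem \ref{T4} gives a minimal model $M(X)$. As in Corollary \ref{C3}, the complex $M(X)/pM(X)$ is $\bar H^*(X;\mathbb F_p)$ with zero differential for every prime $p$.

\begin{proposition}\label{P3}
Connected nilpotent spaces $X$ and $Y$ of finite type are weakly homotopy equivalent if and only if $M(X)$ and $M(Y)$ are isomorphic.
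\end{proposition}

\Proof Necessity follows from Theorem \ref{T4}. For sufficiency, let $UA$ be the cobar construction on $TA$ with respect to the universal twisting morphism $\kappa:\mathcal C\to\mathcal E$. It is an $\mathcal E$-algebra, functorial for morphisms of algebras of type $\mathcal C$ \cite{Fr2}. Its filtration by the number of factors from $A$ has quotients $(\mathcal E\circ_\kappa\mathcal C)(n)\otimes_{\Sigma_n}A^{\otimes n}$. For $n\geq2$ the complex $(\mathcal E\circ_\kappa\mathcal C)(n)$ is acyclic \cite[\S4]{Fr1}. It is bounded below and free over $\ZZ[\Sigma_n]$, hence equivariantly contractible. Thus $A\subset UA$ is a quasi-isomorphism of complexes. So $U$ preserves quasi-isomorphisms, and for an $\mathcal E$-algebra the counit $UA\to A$ is one.

An isomorphism $M(X)\cong M(Y)$ now gives quasi-isomorphisms of $\mathcal E$-algebras
$$
\bar C^*(X)\leftarrow U\bar C^*(X)\to UM(X)\leftarrow U\bar C^*(Y)\to\bar C^*(Y).
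$$
Adjoining units, we see that $C^*(X)$ and $C^*(Y)$ are quasi-isomorphic $E_\infty$-algebras. By Mandell's theorem \cite{Man}, nilpotent spaces of finite type with this property are weakly equivalent. \eop

This is an integral counterpart of Kadeishvili's classification of simply connected rational homotopy types by minimal $C_\infty$-algebras \cite{Kad2}.

The closest predecessors of Theorem \ref{T1} are the following. Sagave \cite{Sag} removed the freeness hypothesis by putting a bigraded ``derived $A_\infty$-structure'' on a projective resolution of $H(C)$, and Maes and Muro \cite{MM} extended this to Koszul operads. These models are well defined up to $E_2$-equivalence, and their underlying modules are not invariants of $C$. Burke \cite{Bur} transferred $A(\infty)$-structures to projective resolutions of the complex $C$, with uniqueness up to homotopy under a connectivity assumption. Sagave and Burke also treat strict units, which we do not. Petersen \cite{Pet} proved existence and uniqueness of transfer along a given chain map satisfying the hypothesis of Lemma \ref{L2}. What is added here is that every algebra has a canonical rigid complex for which that hypothesis holds, and that isomorphism of the resulting models classifies algebras. Lemmas \ref{L3} and \ref{L4} follow the pattern of the obstruction theory of Lef\`evre-Hasegawa \cite{LH} over a field. For the comparison of localizations over a ring see also \cite{COS}.

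Minimal complexes of flat cotorsion modules were studied by Thompson \cite{Tho}. Nakamura and Thompson \cite{NT} proved that every complex has such a semi-flat replacement over a commutative noetherian ring of finite Krull dimension, and in their appendix they left the case of an arbitrary ring as a question. The proof of Lemma \ref{L1} does not use commutativity, so it answers that question affirmatively for all associative rings.

\begin{thebibliography}{99}

\bibitem{Kad} T. V. Kadeishvili, On the homology theory of fiber spaces, Russian Math. Surveys 35:3 (1980), 231--238.

\bibitem{Sag} S. Sagave, DG-algebras and derived $A_\infty$-algebras, J. Reine Angew. Math. 639 (2010), 73--105.

\bibitem{MM} J. Maes and F. Muro, Derived homotopy algebras, arXiv:2106.14987.

\bibitem{Bur} J. Burke, Transfer of $A_\infty$-structures to projective resolutions, arXiv:1801.08933.

\bibitem{CH} L. W. Christensen and H. Holm, The direct limit closure of perfect complexes, J. Pure Appl. Algebra 219 (2015), 449--463.

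\bibitem{Gil1} J. Gillespie, The flat model structure on $\mathrm{Ch}(R)$, Trans. Amer. Math. Soc. 356 (2004), 3369--3390.

\bibitem{En1} E. E. Enochs, Injective and flat covers, envelopes and resolvents, Israel J. Math. 39 (1981), 189--209.

\bibitem{Pet} D. Petersen, A closer look at Kadeishvili's theorem, arXiv:1905.10877.

\bibitem{En2} E. E. Enochs, Flat covers and flat cotorsion modules, Proc. Amer. Math. Soc. 92 (1984), 179--184.

\bibitem{Tho} P. Thompson, Minimal complexes of cotorsion flat modules, Math. Scand. 124 (2019), 15--33.

\bibitem{Bro} E. H. Brown, Twisted tensor products, I, Ann. of Math. (2) 69 (1959), 223--246.

\bibitem{Fr2} B. Fresse, Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads, Contemp. Math. 504 (2009), 125--188.

\bibitem{Gil2} J. Gillespie, The flat model structure on complexes of sheaves, Trans. Amer. Math. Soc. 358 (2006), 2855--2874.

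\bibitem{BF} C. Berger and B. Fresse, Combinatorial operad actions on cochains, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem{Fr1} B. Fresse, Koszul duality of operads and homology of partition posets, Contemp. Math. 346 (2004), 115--215.

\bibitem{Man} M. A. Mandell, Cochains and homotopy type, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 213--246.

\bibitem{Kad2} T. Kadeishvili, Cohomology $C_\infty$-algebra and rational homotopy type, Banach Center Publ. 85 (2009), 225--240.

\bibitem{LH} K. Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, Thesis, Universit\'e Paris 7, 2003.

\bibitem{COS} A. Canonaco, M. Ornaghi and P. Stellari, Localizations of the categories of $A_\infty$ categories and internal Homs over a ring, arXiv:2404.06610.

\bibitem{NT} T. Nakamura and P. Thompson, Minimal semi-flat-cotorsion replacements and cosupport, J. Algebra 562 (2020), 587--620; arXiv:1907.04671.

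\end{thebibliography}
\end{document}
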